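\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\sC}{\mathbb{C}}
\newcommand{\gU}{\mathcal{U}}
\DeclareMathOperator{\re}{Re}

\title{Complex contraction for 2-spin systems by discs and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main theorem of Li and Xie \cite{LX}, which provides zero-free regions for 2-spin systems on graphs of bounded degree. The theorem covers ferromagnetic and anti-ferromagnetic interactions, with activities of either sign. For negative activities we show that a disc is invariant under the tree recursion. For positive activities we use a union of discs, whose invariance reduces to one real inequality. In the ferromagnetic case this inequality follows from the sign of one derivative. In the anti-ferromagnetic case it follows because a convex function is smallest at a stationary point, which here is the fixed point of the recursion. The same argument gives their theorem for graphs of unbounded degree.
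\end{abstract}

\section{Introduction}

Since the work of Yang and Lee \cite{YL}, the complex zeros of partition functions have been used to locate phase transitions. They also matter for approximate counting. If the zeros stay away from a segment $[0,\lambda_0]$, uniformly over graphs of bounded degree, then the method of Barvinok \cite{Bar} and Patel and Regts \cite{PaR} approximates the partition function at $\lambda_0$ in polynomial time.

Li and Xie \cite{LX} found such segments for 2-spin systems in four parameter regimes. They take logarithms in the tree recursion and construct an invariant triangle or trapezoid. Their proof computes the real and imaginary parts of the recursion, reduces the containment to the boundary of the region, and differentiates with respect to the slope of the boundary. A separate optimization then follows in each regime.

In this paper we prove the same theorem without complex logarithms or boundary analysis. The recursion multiplies several \emph{messages} and applies a M\"obius map. Discs behave well under both operations, so we build every region from discs. For negative activities, one disc centered at the origin already reaches the stated thresholds. For positive activities, we put a small disc around each real message. This union is invariant as soon as a real quantity, which we call the \emph{slack}, is bounded below by a positive constant.

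The hardest regime is the anti-ferromagnetic one with positive activities, where the threshold is that of uniqueness on the regular tree. Our main observation is that, with the potential of Li, Lu and Yin \cite{LLY}, the slack is a \emph{jointly convex} function of the logarithms of the real messages, and its gradient vanishes at the fixed point of the recursion. So the fixed point is the worst case, and there the slack is positive exactly when the fixed point is attracting.

\section{Our Results}

For graphs of bounded degree:
\begin{itemize}
\item[1.] We prove all four cases of \cite[Theorem 5.1]{LX}, with the same thresholds and with arbitrary feasible pinnings (Theorem \ref{thm:main}). No outside result on zeros or correlation decay is used.
\item[2.] In the two negative cases we obtain a whole zero-free disc, punctured at the origin, whose radius is the threshold (Lemma \ref{lem:disc}).
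\item[3.] We obtain the supplementary result \cite[Theorem 5.8]{LX} in two lines (Theorem \ref{thm:supp}).
\end{itemize}
For graphs of unbounded degree, one further estimate gives \cite[Theorem 6.1]{LX} (Theorem \ref{thm:unbounded}). We do not treat the separate theorem of \cite{LX} on set covers.

\section{Related Work}

The recursion in Lemma \ref{lem:zero} is due to Weitz \cite{Wei}. Excluding zeros by an invariant region is standard \cite{PeR,SS,LX}. For the hard-core model, our disc argument is the classical one for Shearer's bound \cite{She,ScS}. The idea of keeping complex ratios close to real ones, which we use in Lemma \ref{lem:tube}, comes from Peters and Regts \cite{PeR}, Liu, Sinclair and Srivastava \cite{LSS}, and Shao and Sun \cite{SS}.

The closest alternative to \cite{LX} is the theorem of Shao and Sun \cite{SS} that contraction in a real analytic potential implies zero-freeness. They combine it with the analysis of \cite{LLY} to cover the anti-ferromagnetic uniqueness region, which includes Condition 3 below. That route needs a complex extension of the potential and its inverse, a symmetrization of the recursion, and a one-variable maximization. Here the first step is replaced by an exact formula for a M\"obius map, and the other two by convexity.

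The two width functions in Lemma \ref{lem:width} are not new. The anti-ferromagnetic one is the potential of \cite{LLY}, in the square-root form pointed out by Chen, Liu and Vigoda \cite{CLV}. The ferromagnetic one, with its inequality, is due to Guo and Lu \cite{GL} for $\gamma\le1$; for general $\gamma$ it is the profile of the triangle in \cite{LX}. Additive inequalities similar to our slack condition define the control functions used to bound total influence in \cite{CJMYZ}. We have not found the joint convexity argument in the literature.

Other approaches to zero-freeness include Asano contraction for ferromagnetic systems \cite{GLL}, and recent transfers from very strong spatial mixing \cite{PRR} and from coupling independence \cite{ShS}. These transfers take a real decay or coupling estimate as their input.

\section{Preliminary}

For real $\lambda_0$ of either sign, $[0,\lambda_0]$ is the segment joining $0$ and $\lambda_0$, and $\gU([0,\lambda_0],\delta)$ is its open $\delta$-neighborhood in $\sC$. Graphs are finite and simple. Throughout, $\beta>0$, $\gamma\ge0$ and $\beta\gamma\ne1$.

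\subsection{2-Spin Systems}

Put $A_{00}=\beta$, $A_{01}=A_{10}=1$ and $A_{11}=\gamma$. For a graph $G=(V,E)$ and a pinning $\tau\in\{0,1\}^S$ of a set $S\subseteq V$, let
\[
Z_\tau(G,\lambda)=\sum_{\sigma\in\{0,1\}^V,\ \sigma|_S=\tau}\ \lambda^{|\sigma^{-1}(1)|}\prod_{uv\in E}A_{\sigma(u)\sigma(v)}.
\]
The pinning is \emph{feasible} unless $\gamma=0$ and two adjacent vertices are both pinned to $1$. Define
\[
h(z)=\frac{1+\gamma z}{\beta+z}=\gamma+\frac{1-\beta\gamma}{\beta+z},
\qquad
\theta(x)=\left|\frac{xh'(x)}{h(x)}\right|=\frac{|1-\beta\gamma|\,x}{(\beta+x)(1+\gamma x)}\quad(x>0).
\]
Let $I$ be the closed interval with endpoints $\gamma$ and $1/\beta$. Then $h$ maps $(0,\infty)$ monotonically onto the interior of $I$, and it is increasing exactly when $\beta\gamma>1$. We use two expressions for $\theta$:
\begin{equation}\label{eq:theta}
\frac1{\theta(x)}=\frac{1+\beta\gamma+\gamma x+\beta/x}{|1-\beta\gamma|},
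\qquad
\theta(x)=\frac{1+\beta\gamma-\beta u-\gamma/u}{|1-\beta\gamma|}\quad\text{for }u=h(x).
\end{equation}
The second is obtained by multiplying $1-\beta u=\frac{(1-\beta\gamma)x}{\beta+x}$ and $1-\frac\gamma u=\frac{1-\beta\gamma}{1+\gamma x}$. By the first, $\theta$ strictly increases up to $x_*=\sqrt{\beta/\gamma}$ and decreases afterwards, where $x_*=\infty$ if $\gamma=0$. Moreover,
\[
\sup\theta=1/\bar d\le1,\qquad\text{where }\ \bar d=\frac{1+\sqrt{\beta\gamma}}{|1-\sqrt{\beta\gamma}|}.
\]

\subsection{The Thresholds}

Let $\beta\gamma<1$. The following quantities are the same as in \cite{LX}; we need only their defining equations. For real $d\ge\bar d$, let $\hat x_d$ be the solution of $d\,\theta(x)=1$ in $(0,x_*]$, and put
\[
\lambda_c(d)=\hat x_d/h(\hat x_d)^d .
\]
For $\gamma=0$ and $d=1$ we read this as $\hat x_1=\lambda_c(1)=\infty$. The next lemma defines $d_c$.

\begin{lemma}\label{lem:lc}
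If $\beta\le1$, then $\lambda_c$ is decreasing on $[\bar d,\infty)$. If $\beta>1$, there is a unique $d_c>\bar d$ such that $\lambda_c$ decreases on $[\bar d,d_c]$ and increases on $[d_c,\infty)$.
\end{lemma}

For $d\ge1$, let $\check x_d$ be the larger root of the quadratic
\[
q_d(a)=d(\beta a-1)(a-\gamma)-(1-\beta\gamma)a .
\]

\section{2-Spin Systems with Bounded Degree}

\begin{thm}[{Li and Xie \cite[Theorem 5.1]{LX}}]\label{thm:main}
Let $\Delta$ be a positive integer, and assume one of the following.
\begin{enumerate}
\item $\beta\gamma>1$ and
$0<\lambda_0<\left(\frac\beta\gamma\right)^{\frac{\sqrt{\beta\gamma}}{\sqrt{\beta\gamma}-1}}\max\{1,\gamma\}^{\frac{2\sqrt{\beta\gamma}}{\sqrt{\beta\gamma}-1}-\Delta}$.
\item $\beta\gamma>1$ and $0<-\lambda_0<\max\{1,\gamma\}^{-\Delta}$.
\item $\sqrt{\beta\gamma}\le\frac{\Delta-2}{\Delta}$ and
\[
0<\lambda_0<\begin{cases}\lambda_c(d_c)&\text{if }\beta>1\text{ and }\Delta-1>d_c,\\ \lambda_c(\Delta-1)&\text{otherwise.}\end{cases}
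\]
\item $\beta\gamma<1$ and, with $d=\Delta-1\ge1$,
\[
0<-\lambda_0<\begin{cases}\min\left\{1,\frac{\beta-1}{1-\gamma}\right\}&\text{if }\beta>1\text{ and }d>\frac{1-\beta\gamma}{(\beta-1)(1-\gamma)},\\[4pt] \frac{\beta\check x_d-1}{(\check x_d-\gamma)\check x_d^{\,d}}&\text{otherwise.}\end{cases}
\]
\end{enumerate}
Then there is $\delta=\delta(\Delta,\beta,\gamma,\lambda_0)>0$ such that $Z_\tau(G,\lambda)\ne0$ whenever $0\ne\lambda\in\gU([0,\lambda_0],\delta)$, the graph $G$ has maximum degree at most $\Delta$, and $\tau$ is feasible.
\end{thm}

\begin{remark}
In \cite{LX} the exponent in Condition 2 is printed as $+\Delta$, while the proof there uses $-\Delta$. The latter is correct: a star whose $\Delta$ leaves are pinned to $1$ has partition function $\lambda^\Delta(1+\gamma^\Delta\lambda)$.
\end{remark}

We derive the theorem from four lemmas, which are proved in Appendices \ref{app:zero}--\ref{app:width}.

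\subsection{Complex Contraction Implies Absence of Zeros}

We work with the messages $h(R)$ instead of the marginal ratios $R$. A pinned vertex sends the message $\gamma$ or $1/\beta$.

\begin{definition}\label{def:region}
A set $M\subseteq\sC$ containing $\gamma$ and $1/\beta$ is a \emph{$\Delta$-contraction region} for $\lambda\in\sC$ if every product $z=\lambda m_1\cdots m_d$ with $m_i\in M$ satisfies
\begin{itemize}
\item[(a)] $z\ne-1$, when $0\le d\le\Delta$;
\item[(b)] $z\ne-\beta$ and $h(z)\in M$, when $0\le d\le\Delta-1$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:zero}
If $\lambda\ne0$ has a $\Delta$-contraction region, then $Z_\tau(G,\lambda)\ne0$ for every $G$ of maximum degree at most $\Delta$ and every feasible $\tau$.
\end{lemma}

\subsection{Complex Contraction for Negative $\lambda_0$}

The next lemma settles both negative cases. It also handles the activities near $0$ in the positive cases.

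\begin{lemma}\label{lem:disc}
The disc $\{m:|m|\le a\}$ is a $\Delta$-contraction region for every $\lambda$ with $|\lambda|<\rho$ if either
\begin{itemize}
\item[(i)] $\beta\gamma>1$, $a=\max\{1,\gamma\}$ and $\rho=a^{-\Delta}$; or
\item[(ii)] $\beta\gamma<1$, $a\ge1$, $a>1/\beta$ and $\rho=a^{1-\Delta}\min\left\{\frac1a,\frac{\beta a-1}{a-\gamma}\right\}$.
\end{itemize}
The thresholds in Conditions 2 and 4 are both of this form.
\end{lemma}

\subsection{Convert Complex Contraction to a Real Inequality}

For $\lambda_0>0$ we surround each $u\in I$ by a disc of relative radius $\eps p(u)$. To first order, relative errors add under multiplication, and $h$ scales them by $\theta$. This suggests the following condition on $p$.

\begin{definition}\label{def:width}
A bounded function $p:I\to[0,\infty)$ is a \emph{width function} for $(\Delta,\lambda_0)$ if there is $\kappa>0$ such that, for all $\lambda'\in(0,\lambda_0]$, $0\le d\le\Delta-1$ and $u_1,\dots,u_d\in I\setminus\{0\}$, the \emph{slack} satisfies
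\begin{equation}\label{eq:slack}
\Gamma:=\frac{p(h(x))}{\theta(x)}-\sum_{i=1}^dp(u_i)\ \ge\ \kappa,\qquad\text{where }x=\lambda'u_1\cdots u_d.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:tube}
If $(\Delta,\lambda_0)$ has a width function, then there is $c\in(0,1)$ such that $\lambda$ has a $\Delta$-contraction region whenever $|\lambda-\lambda'|\le c\lambda'$ for some $\lambda'\in(0,\lambda_0]$.
\end{lemma}

\subsection{Complex Contraction for Positive $\lambda_0$}

It remains to choose $p$. In both cases the slack is smallest at an explicit stationary point: at $x=x_*$ when $\beta\gamma>1$, and at the fixed point of the recursion when $\beta\gamma<1$.

\begin{lemma}\label{lem:width}
The following are width functions for $(\Delta,\lambda_0)$.
\begin{itemize}
\item[(i)] $p(u)=\ln(\max\{1,\gamma\}/u)$, under Condition 1.
\item[(ii)] $p(u)=\sqrt{\frac{1+\beta\gamma-\beta u-\gamma/u}{1-\beta\gamma}}$, if $\beta\gamma<1$, $\lambda_0>0$, and $\lambda_0<\lambda_c(d)$ for all integers $d\in[\bar d,\Delta-1]$. The term $\gamma/u$ is omitted when $\gamma=0$.
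\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:zero}, it suffices to find a $\Delta$-contraction region for every $\lambda\in\gU([0,\lambda_0],\delta)$. Under Condition 2 or 4, Lemma \ref{lem:disc} gives a radius $\rho>|\lambda_0|$, and we take $\delta=\rho-|\lambda_0|$.

The threshold in Condition 3 is the minimum of $\lambda_c$ on $[\bar d,\Delta-1]$, by Lemma \ref{lem:lc}. So under Condition 1 or 3, Lemma \ref{lem:width} gives a width function, and Lemma \ref{lem:tube} gives a constant $c$. Take any $\rho>0$ from Lemma \ref{lem:disc} and put $\delta=c\rho/2$. Let $|\lambda-\lambda'|<\delta$ with $\lambda'\in[0,\lambda_0]$. If $\lambda'\le\rho/2$, then $|\lambda|<\rho$ and Lemma \ref{lem:disc} applies. Otherwise $|\lambda-\lambda'|<c\lambda'$ and Lemma \ref{lem:tube} applies.
\end{proof}

\subsection{A Supplementary Result}

\begin{thm}[{\cite[Theorem 5.8]{LX}}]\label{thm:supp}
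If $\Delta\ge2$ and $\frac{\Delta-2}{\Delta}<\sqrt{\beta\gamma}<\frac{\Delta}{\Delta-2}$, then the conclusion of Theorem \ref{thm:main} holds for every $\lambda_0>0$.
\end{thm}
\begin{proof}
The hypothesis says that $\Delta-1<\bar d$. Since $1/\theta\ge\bar d$, the constant $p=1$ is a width function with $\kappa=\bar d-(\Delta-1)$, and we conclude as above.
\end{proof}

\section{2-Spin Systems with Unbounded Degree}

When all real messages are at most $1$, the constant $\delta$ can be chosen independently of the degree. The only new point is that a large accumulated relative error forces the product of the messages to be close to $0$. The proof is in Appendix \ref{app:unbounded}.

\begin{thm}[{\cite[Theorem 6.1]{LX}}]\label{thm:unbounded}
Let $\lambda_0\ne0$, and assume one of the following.
\begin{enumerate}
\item $\beta\gamma>1$, $\gamma\le1$ and $-1<\lambda_0<\left(\frac\beta\gamma\right)^{\frac{\sqrt{\beta\gamma}}{\sqrt{\beta\gamma}-1}}$.
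\item $\beta\gamma<1$, $\beta>1$ and $-\min\left\{1,\frac{\beta-1}{1-\gamma}\right\}<\lambda_0<\lambda_c(d_c)$.
\end{enumerate}
Then there is $\delta=\delta(\beta,\gamma,\lambda_0)>0$ such that $Z_\tau(G,\lambda)\ne0$ for all $0\ne\lambda\in\gU([0,\lambda_0],\delta)$, all graphs $G$ and all feasible $\tau$.
\end{thm}

\section{Conclusion and Discussion}

The negative thresholds of \cite{LX} are radii of zero-free discs, and the positive ones mark where the minimum of the slack reaches zero. In the anti-ferromagnetic case, the minimum is located by the convexity of one function, the concavity of another, and the equality of their slopes. It would be interesting to know which other tree recursions have this structure. The recursion for set covers is a natural first candidate.

\appendix

\section{Proof of Lemma \ref{lem:lc}}

As $d$ increases from $\bar d$ to $\infty$, the point $\hat x_d$ decreases from $x_*$ to $0$. Differentiating $(1-\beta\gamma)d=1+\beta\gamma+\gamma\hat x_d+\beta/\hat x_d$ with respect to $d>\bar d$ gives $(\ln\hat x_d)'=-\frac{(1-\beta\gamma)\hat x_d}{\beta-\gamma\hat x_d^2}$. Since $d\,\theta(\hat x_d)=1$, we get
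\[
(\ln\lambda_c)'(d)=2(\ln\hat x_d)'-\ln h(\hat x_d)=-\varphi(\hat x_d),\qquad
\varphi(x)=\ln h(x)+\frac{2(1-\beta\gamma)x}{\beta-\gamma x^2}.
\]
On $(0,x_*)$ we have
\[
\frac{\varphi'(x)}{1-\beta\gamma}=-\frac1{(\beta+x)(1+\gamma x)}+\frac{2(\beta+\gamma x^2)}{(\beta-\gamma x^2)^2}\ge-\frac1\beta+\frac2\beta>0 .
\]
So $\varphi$ increases from $-\ln\beta$ to $+\infty$. It is positive throughout if $\beta\le1$. If $\beta>1$ it changes sign exactly once, at the point $\hat x_{d_c}$. \qed

\section{Proof of Lemma \ref{lem:zero}}\label{app:zero}

Let $M$ be the region. An \emph{instance} is a graph $H$ in which each vertex $v$ carries a list of labels from $\{\gamma,1/\beta\}$, such that $D(v):=\deg v+\#\{\text{labels of }v\}\le\Delta$. Let $\ell_v$ be the product of the labels of $v$, and put
\[
W=\sum_{\sigma\in\{0,1\}^{V(H)}}\ \prod_{uv\in E(H)}A_{\sigma(u)\sigma(v)}\prod_{v:\,\sigma(v)=1}\lambda\ell_v .
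\]
Let $W_{v,s}$ be the part of this sum with $\sigma(v)=s$. A neighbor with spin $1$ acts as a label $\gamma$. A neighbor with spin $0$ acts as a label $1/\beta$ together with an overall factor $\beta$. Hence $Z_\tau(G,\lambda)$ is the sum $W$ of an instance on $G-S$, multiplied by powers of $\lambda$, $\beta$ and $\gamma$. The factors $\gamma$ come only from edges with both ends pinned to $1$, so this multiplier is nonzero.

We prove by induction on $|V(H)|$ that $W\ne0$, and that for every vertex $v$,
\begin{equation}\label{eq:ind}
W_{v,0}\ne0\quad\text{and}\quad W_{v,1}/W_{v,0}=\lambda\cdot(\text{a product of $D(v)$ elements of $M$}).
\end{equation}
The empty instance has $W=1$. Otherwise, let $v$ have neighbors $v_1,\dots,v_k$. For $0\le j\le k$, let $W^{(j)}$ be the sum for the instance on $H-v$ in which $v_1,\dots,v_j$ receive a new label $\gamma$ and $v_{j+1},\dots,v_k$ receive a new label $1/\beta$. These sums are nonzero by induction, and
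\[
W_{v,0}=\beta^kW^{(0)}\ne0,\qquad
\frac{W_{v,1}}{W_{v,0}}=\frac{\lambda\ell_vW^{(k)}}{\beta^kW^{(0)}}=\lambda\ell_v\prod_{j=1}^k\frac{W^{(j)}}{\beta W^{(j-1)}} .
\]
The instances $j-1$ and $j$ differ only in the new label of $v_j$. Omit that label, and let $X_s$ be the part of the resulting sum with $\sigma(v_j)=s$. Now $D(v_j)\le\Delta-1$, so induction and (b) give
\[
\frac{W^{(j)}}{\beta W^{(j-1)}}=\frac{X_0+\gamma X_1}{\beta X_0+X_1}=h(X_1/X_0)\in M .
\]
This proves \eqref{eq:ind}. Finally, $W=W_{v,0}(1+W_{v,1}/W_{v,0})\ne0$ by (a). \qed

\section{Proof of Lemma \ref{lem:disc}}

In both cases $a\ge\max\{1,\gamma,1/\beta\}$ and $|\lambda|a^\Delta<1$. So the disc contains $\gamma$ and $1/\beta$, and (a) holds. For (b), note that $|z|<\rho a^{\Delta-1}$.

\subsection{The case $\beta\gamma>1$}
Here $|z|<1/a\le1/\gamma$, so $\re z>-1/\gamma>-\beta$. Thus $z$ is closer to $-1/\gamma$ than to $-\beta$, and
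\[
|h(z)|=\gamma\,\frac{|z+1/\gamma|}{|z+\beta|}<\gamma\le a .
\]
The radius $\rho$ is the threshold in Condition 2.

\subsection{The case $\beta\gamma<1$}
Here $|z|<\frac{\beta a-1}{a-\gamma}=\beta-\frac{1-\beta\gamma}{a-\gamma}$, so $|\beta+z|>\frac{1-\beta\gamma}{a-\gamma}$ and
\[
|h(z)|\le\gamma+\frac{1-\beta\gamma}{|\beta+z|}<a .
\]
The first branch of Condition 4 is the choice $a=1$. In the second branch take $a=\check x_d$. Since $q_d(1/\beta)<0$, we have $a>1/\beta$. We also have $a\ge1$, because either $\beta\le1$ or $q_d(1)\le0$. Finally, $q_d(a)=0$ gives
\[
\beta a^2+\gamma=\Bigl(1+\beta\gamma+\frac{1-\beta\gamma}{d}\Bigr)a\le2a,
\]
which rearranges to $\frac{\beta a-1}{a-\gamma}\le\frac1a$. So $\rho$ is the stated threshold. \qed

\section{Proof of Lemma \ref{lem:tube}}\label{app:tube}

Put $C=\kappa+\Delta\sup p$, fix $0<\eps\le\kappa/(8C^2)$, and let $c=\eps\kappa/2<1$. We show that
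\[
M=\{u(1+\eta):\ u\in I,\ |\eta|\le\eps p(u)\}
\]
is a $\Delta$-contraction region. It contains $I$, and hence $\gamma$ and $1/\beta$.

Let $z=\lambda m_1\cdots m_d$ with $d\le\Delta$. Write $m_i=u_i(1+\eta_i)$ as in the definition of $M$, and $\lambda=\lambda'(1+\eta_0)$ with $|\eta_0|\le\eps\kappa/2$. If some $u_i=0$, then $z=0$ and $h(z)=1/\beta\in M$. Otherwise put
\[
x=\lambda'u_1\cdots u_d>0,\qquad T=\frac\kappa2+\sum_{i=1}^dp(u_i)\le C,\qquad s=\eps T\le\frac18 .
\]
Then $z=x(1+\eta)$, where
\[
|\eta|\le\prod_{i=0}^d(1+|\eta_i|)-1\le e^s-1\le\frac s{1-s}<1 .
\]
In particular $\re z>0$, so $z\notin\{-1,-\beta\}$. Now let $d\le\Delta-1$. We use the identity
\begin{equation}\label{eq:mobius}
\frac{h(z)}{h(x)}-1=\frac{(1-\beta\gamma)(x-z)}{(\beta+z)(1+\gamma x)} .
\end{equation}
Since $|\beta+z|\ge(\beta+x)(1-|\eta|)$, it gives
\[
\left|\frac{h(z)}{h(x)}-1\right|\le\theta(x)\frac{|\eta|}{1-|\eta|}\le\theta(x)\frac{s}{1-2s}\le\theta(x)(s+4s^2).
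\]
We have $4s^2\le4\eps^2C^2\le\eps\kappa/2$. So the right side is at most $\eps\theta(x)\bigl(\kappa+\sum_ip(u_i)\bigr)$, and this is at most $\eps p(h(x))$ by \eqref{eq:slack}. Hence $h(z)\in M$. \qed

\section{Proof of Lemma \ref{lem:width}}\label{app:width}

\subsection{The case $\beta\gamma>1$}
Put $a=\max\{1,\gamma\}$. The function $p(u)=\ln(a/u)$ is bounded and nonnegative on $I=[1/\beta,\gamma]$. Since $\sum_ip(u_i)=\ln(\lambda'a^d/x)$, the slack is
\[
\Gamma=\Phi(x)-\ln(\lambda'a^d),\qquad\text{where }\ \Phi(x)=\ln x+\frac{p(h(x))}{\theta(x)} .
\]
The derivative of $p(h(x))$ is $-\theta(x)/x$, so $\Phi'(x)=-p(h(x))\,\theta'(x)/\theta(x)^2$. Therefore $\Phi$ is smallest at $x_*$, where $\theta(x_*)=1/\bar d$ and $h(x_*)=1/x_*$. This gives
\[
\Gamma\ \ge\ \ln x_*+\bar d\ln(ax_*)-\ln(\lambda_0a^{\Delta-1})=\ln\frac{x_*^{\bar d+1}a^{\bar d+1-\Delta}}{\lambda_0}=:\kappa .
\]
As $\bar d+1=\frac{2\sqrt{\beta\gamma}}{\sqrt{\beta\gamma}-1}$, the inequality $\kappa>0$ is exactly Condition 1.

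\subsection{The case $\beta\gamma<1$}
By \eqref{eq:theta} we have $p(h(x))=\sqrt{\theta(x)}$, so $0\le p\le1$ on $I$. Define
\[
P(w)=p(e^w)\quad(e^w\in I),\qquad Q(t)=\theta(e^t)^{-1/2}\quad(t\in\mathbb R).
\]
These functions have three properties.
\begin{enumerate}
\item \emph{$P$ is concave.} Up to a positive constant, it is the square root of the nonnegative concave function $1+\beta\gamma-\beta e^w-\gamma e^{-w}$.
\item \emph{$Q$ is convex.} By \eqref{eq:theta} it is, up to a positive constant, the Euclidean norm of the vector $(\sqrt{1+\beta\gamma},\sqrt\gamma\,e^{t/2},\sqrt\beta\,e^{-t/2})$, whose coordinates are nonnegative and convex.
\item \emph{$P'(\ln h(e^t))=Q'(t)$.} Indeed, $\ln h(e^t)$ has derivative $-\theta(e^t)=-Q(t)^{-2}$. Differentiate the identity $P(\ln h(e^t))=1/Q(t)$ and cancel this factor.
\end{enumerate}
Fix $\lambda'$ and $d$. In the variables $w_i=\ln u_i$, the slack is
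\[
\Gamma=Q\Bigl(\ln\lambda'+\sum_{i=1}^dw_i\Bigr)-\sum_{i=1}^dP(w_i).
\]
This function is convex by properties 1 and 2. The map $y\mapsto y/h(y)^d$ is an increasing bijection of $(0,\infty)$, so there is a unique $y>0$ with $y=\lambda'h(y)^d$. At the interior point $w_1=\dots=w_d=\ln h(y)$, each partial derivative of $\Gamma$ equals $Q'(\ln y)-P'(\ln h(y))$, which is $0$ by property 3. This point is therefore a global minimum, and
\begin{equation}\label{eq:key}
\Gamma\ \ge\ \frac1{\sqrt{\theta(y)}}-d\sqrt{\theta(y)}=\frac{1-d\,\theta(y)}{\sqrt{\theta(y)}} .
\end{equation}
Let $\alpha_d$ be the supremum of $d\,\theta(y)$ over $\lambda'\in(0,\lambda_0]$. If $d<\bar d$, then $\alpha_d\le d/\bar d<1$. If $d\ge\bar d$, let $y_0$ be the fixed point for $\lambda'=\lambda_0$. The hypothesis $\lambda_0<\lambda_c(d)$ gives $y\le y_0<\hat x_d\le x_*$, so $\alpha_d=d\,\theta(y_0)<1$. Since $\theta\le1$, inequality \eqref{eq:key} gives \eqref{eq:slack} with $\kappa=\min_{0\le d\le\Delta-1}(1-\alpha_d)>0$. \qed

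\section{Proof of Theorem \ref{thm:unbounded}}\label{app:unbounded}

In both cases $\beta>1$ and $I\subseteq[0,1]$. Lemma \ref{lem:disc} with $a=1$ gives the radius $\rho=1$ or $\rho=\min\{1,\frac{\beta-1}{1-\gamma}\}$, for every $\Delta$. This settles $\lambda_0<0$. For $\lambda_0>0$, the proof of Theorem \ref{thm:main} applies once we make the constant $c$ in Lemma \ref{lem:tube} independent of $\Delta$.

Take $p$ from Lemma \ref{lem:width}. Then \eqref{eq:slack} holds for all $d\ge0$ with a single $\kappa>0$. In Case 1 this is because $a=1$. In Case 2, $\lambda_0<\lambda_c(d_c)=\min\lambda_c$ gives $\alpha_d<1$ for every $d$, and $\theta(y)\le y\le\lambda_0\beta^{-d}$ gives $\alpha_d\to0$. There are also constants $K,b>0$ with
\[
p(u)\le K\ln(1/u)\quad(u\in I\setminus\{0\}),\qquad p(h(x))\ge b\sqrt x\quad(0<x\le\lambda_0).
\]
In Case 1, take $K=1$ and use $h(x)\le h(\lambda_0)<1$. In Case 2, take $K=1/\ln\beta$ and use that $\theta(x)/x$ has a positive lower bound on $(0,\lambda_0]$.

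Keep the notation of Appendix \ref{app:tube}, and put $L=\lambda_0e^{\kappa/(2K)}$. Then $x\le\lambda_0$ and $x\le Le^{-T/K}$. For $\eps\le1/(4K)$ it follows that
\[
|z|\le xe^{\eps T}\le Le^{-3T/(4K)},\qquad
|z-x|\le\eps Txe^{\eps T}\le\eps\sqrt x\cdot\sqrt L\,Te^{-T/(4K)} .
\]
So we can choose $C\ge\kappa$, independent of $\Delta$ and $\eps$, such that $T>C$ implies
\[
|z|\le\tfrac12\qquad\text{and}\qquad2|1-\beta\gamma|\,|z-x|\le\eps b\sqrt x .
\]
Set $\eps=\min\{\kappa/(8C^2),1/(4K)\}$ and $c=\eps\kappa/2$. If $T\le C$, the estimates of Appendix \ref{app:tube} apply unchanged. If $T>C$, then $z\ne-1$ and $|\beta+z|\ge\frac12$, so \eqref{eq:mobius} gives
\[
\left|\frac{h(z)}{h(x)}-1\right|\le\eps b\sqrt x\le\eps p(h(x)).
\]
Thus $M$ is a $\Delta$-contraction region for every $\Delta$. \qed

\end{document}
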